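\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}
\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{The bridge number of knotted spheres is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:}
Joseph and Pongtanapaisan showed that the meridional rank of a connected sum of knotted spheres in $S^4$ can take any value between the two elementary bounds, and left open whether bridge number can collapse as well. We prove that it can. For two or three spheres every value between the bounds occurs. For $n$ spheres every value occurs except possibly those within a constant, depending only on $n$, of the lower bound. There are no exceptions if one summand may have positive genus. We also disprove their conjecture that their examples all have bridge number greater than meridional rank. In the other direction, we show that every orientable knotted surface satisfies the Meridional Rank Conjecture after connected sum with sufficiently many unknotted tori, or with sufficiently many spun trefoils.

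\section{Introduction}

A theorem of Schubert \cite{schubert} says that the \textbf{bridge number} $\beta$ of knots in $S^3$ is $(-1)$-additive: $\beta(k\#k')=\beta(k)+\beta(k')-1$. The Meridional Rank Conjecture (MRC) of Cappell and Shaneson predicts that $\beta$ agrees with the \textbf{meridional rank} $\mu$, the size of a smallest generating set of meridians for the knot group. Both invariants make sense for a surface in $S^4$, where $\beta$ is the least number of local minima in a Morse position, and one still has $\mu\le\beta$. This paper concerns the analogues of Schubert's theorem and of the MRC for orientable surfaces.

Joseph and Pongtanapaisan \cite[Theorem 1.3]{JP}, using examples of Kanenobu \cite{kanenobu}, proved that whenever positive integers $p_1,\dots,p_n,q$ satisfy
\begin{equation}\label{eq:range}
\max\{p_i\}\le q\le \sum p_i-(n-1), \tag{$*$}
\end{equation}
there are 2-knots of meridional ranks $p_1,\dots,p_n$ whose connected sum has meridional rank $q$. They did not determine the bridge numbers of these sums. They concluded that at least one of Schubert's formula and the MRC fails for 2-knots, and conjectured that their examples violate the MRC. Bridge number was known to collapse in a sum with a projective plane, by an example of Viro \cite{viro}, but to our knowledge additivity has remained open for orientable surfaces of every genus. It holds for the sums recently computed by Jab\l onowski \cite[Proposition 10.7]{jab}. Our main theorem computes both invariants in sums where they collapse.

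\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $p_1,\dots,p_n,q\geq 1$ satisfy \eqref{eq:range}. There exist an orientable knotted surface $K_1$ and 2-knots $K_2,\dots,K_n$ such that $\beta(K_i)=\mu(K_i)=p_i$ for all $i$ and
\[\beta(K_1\#\cdots\#K_n)=\mu(K_1\#\cdots\#K_n)=q.\]
Moreover, $K_1$ can also be taken to be a 2-knot in each of the following cases:
\begin{enumerate}[(a)]
\item $\sum (p_i-1)\le 3(q-1)$, which is automatic when $n\le 3$;
\item $q\ge \max\{p_i\}+n(2n)^n$.
\end{enumerate}
\end{restatable}

\begin{cor}
Bridge number is not $(-1)$-additive on 2-knots. There are three nontrivial 2-knots whose connected sum has bridge number $2$, and the ratio $\beta(K_1\#\cdots\#K_n)/\sum(\beta(K_i)-1)$ can be arbitrarily small.
\end{cor}

For spheres and $n\ge4$, part of the range \eqref{eq:range} remains open; see Question \ref{q:four}.

The examples in \cite{JP} are sums of Zeeman's \textit{twist-spun} knots $\tau^mk$ \cite{zeeman} with pairwise coprime twist indices. One ingredient of Theorem \ref{thm:main} is that a minimum can always be removed from such a sum when two indices are consecutive.

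\begin{restatable}{thm}{consecutive}\label{thm:consecutive}
For all nontrivial knots $k,k'\subset S^3$ and all $m\in\Z$,
\[\beta(\tau^mk\,\#\,\tau^{m+1}k')\le\beta(k)+\beta(k')-2.\]
\end{restatable}

In particular $\tau^2T(2,3)\#\tau^3T(2,5)$, the simplest of the collapsing examples in \cite{JP}, has $\beta=\mu=2$. So the conjecture in \cite[Section 4.3]{JP} is false as stated.

We do not settle the MRC for knotted surfaces, but we prove it stably, in two senses. The second stays within the class of 2-knots. We write $gJ$ for the connected sum of $g$ copies of $J$.

\begin{restatable}{thm}{stablethm}\label{thm:stable}
Let $S$ be any orientable knotted surface, $T$ the unknotted torus, and $R$ the spun trefoil.
\begin{enumerate}
\item $\beta(S\#gT)=\mu(S\#gT)=\mu(S)$ for all $g\ge\beta(S)$.
\item $\beta(S\#gR)=\mu(S\#gR)$ for all sufficiently large $g$.
\end{enumerate}
\end{restatable}

For classical links, Blair, Kjuchukova and Pfaff \cite{BKP} obtain equality of the two invariants by a different operation, adding a suitable unknotted component. Part (1) answers a question from \cite[Section 4.3]{JP}.

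\begin{cor}\label{cor:wirtinger}
The group of an orientable knotted surface $S$ has a Wirtinger presentation with $\mu(S)$ meridional generators.
\end{cor}

Finally, \cite[Theorem 1.2]{JP} provides, for each $n\ge2$ and $|m|\ne1$, infinitely many knots $k$ with $\mu(\tau^mk)=\beta(\tau^mk)=n$. The knots there depend on $m$. Using representations of the kind studied by Cornwell \cite{cornwell}, we observe that one family works for all $m$.

\begin{restatable}{thm}{torusthm}\label{thm:torus}
Let $2\le n<n'$ be coprime. Then $\mu(\tau^mT(n,n'))=\beta(\tau^mT(n,n'))=n$ for every $m$ with $|m|\neq1$.
\end{restatable}

\subsection*{Organization}
Section \ref{sec:prelims} fixes conventions for Morse positions, twist-spinning and 1-handles. Section \ref{sec:labels} contains the lower bounds, including the proof of Theorem \ref{thm:torus}. In Section \ref{sec:cancel} we give two ways of cancelling minima, and prove Theorems \ref{thm:stable} and \ref{thm:consecutive}. Theorem \ref{thm:main} is proved in Section \ref{sec:sums}.

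\section{Preliminaries}\label{sec:prelims}

\subsection{Bridge number and meridional rank of surfaces}
A \textit{surface link} is a smooth closed oriented surface $S\subset S^4$. It is a \textit{knotted surface} if it is connected, and a \textit{2-knot} if it is a sphere. We write $\pi S$ for the fundamental group of its exterior, and take all meridians to be positively oriented. An orientation-preserving diffeomorphism of $S^4$ is isotopic to one supported in a small ball, so surface links related by such a diffeomorphism are isotopic.

The group $\pi(S\#S')$ is the amalgam of $\pi S$ and $\pi S'$ over a meridian. A generating set of meridians can be conjugated to contain any given meridian, so $\mu(S\#S')\le\mu(S)+\mu(S')-1$.

We describe surfaces in $\R^3\times\R$ by motion pictures, in which minima and maxima are flat disks and saddles are flat bands \cite{KSS}. All minima can be lowered to one level, where they form disjoint disks $D_1,\dots,D_b\subset\R^3$. The meridians of the circles $\partial D_i$ generate $\pi S$, and each saddle gives a Wirtinger relation. Thus $\mu\le\beta$, and Corollary \ref{cor:wirtinger} follows from Theorem \ref{thm:stable}(1).

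We will use the standard \textit{cancellation rule}. Suppose a band $B$, attached directly above the minima, has exactly one end on $\partial D_i$ and is otherwise disjoint from $D_i$. Then $D_i\cup B$ is an embedded disk meeting the other circles in a single arc. The minimum and the saddle can therefore be replaced by the isotopy that moves this arc across the disk.

\subsection{Twist-spun knots}\label{sec:twist}
Let $U\subset\R^3$ be a round circle, and parametrize a tubular neighborhood of $U$ as $S^1\times D^2$ using the framing $m$. Let $\kappa\subset D^2\times[0,1]$ be an arc from $(0,0)$ to $(0,1)$ whose closure is the knot $k$. The 2-knot $\tau^mk$ is the annulus $S^1\times\kappa\subset\R^3\times[0,1]$, capped below and above by flat disks bounded by $U$. Its group is obtained from $\pi k$ by making the $m^{\text{th}}$ power of a meridian central \cite{zeeman}.

We may put $\kappa$ in \textit{bridge form}. This means that it is vertical except for $\beta(k)-1$ disjoint horizontal \textit{lower arcs} in one level, the same number of \textit{upper arcs} in a higher level, and a monotone arc above these which returns to the axis. Each lower arc sweeps out a flat annulus, which we can split into a minimum followed by a saddle. Each upper arc likewise gives a saddle followed by a maximum. Counting the bottom cap, this position has $\beta(k)$ minima.

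The next fact is from \cite[Section 4.3]{JP}; see also \cite{kanenobu,JKRS}.

\begin{lem}\label{lem:coprime}
If $k_1,\dots,k_n$ are 2-bridge knots and $m_1,\dots,m_n$ are pairwise coprime, then $\mu(\tau^{m_1}k_1\#\cdots\#\tau^{m_n}k_n)\le2$.
\end{lem}

\begin{proof}
Suppose two knot groups are generated by meridians $x,y$ and $x,y'$, that $x^M$ is central in the first and $x^{M'}$ in the second, and that $\gcd(M,M')=1$. Then $y^M=x^M$ and $(y')^{M'}=x^{M'}$, so $y$ and $y'$ generate the amalgam. Since $x^{MM'}$ is central in the amalgam, the lemma follows by induction.
\end{proof}

\subsection{1-handles}
Fix a base point in the exterior of a surface link $S$.

\begin{defn}
A \textbf{tail} of $S$ is a homotopy class of paths in the exterior from the base point to $\partial N(S)$, where the terminal point may move in $\partial N(S)$. A tail $u$ determines a meridian $\hat u\in\pi S$. The \textbf{tails of the minima} in a Morse position are given by paths to the circles $\partial D_i$, in the level just above the minima, which cross none of the disks $D_j$.
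\end{defn}

The group $\pi S$ acts transitively on the tails ending at a given component, and $\widehat{gu}=g\hat ug^{-1}$. For tails $u$ and $v$, let $(u,v)$ denote the orientation-compatible 1-handle attached to $S$ along the arc $u^{-1}v$. Homotopic arcs in a 4-manifold are isotopic, and so the resulting surface depends only on the homotopy class of this arc \cite{boyle,HK}. We use the following standard properties.

\begin{enumerate}
\item[(H1)] The handles $(u,v)$ and $(gu,gv)$ are the same for every $g\in\pi S$.
\item[(H2)] Attaching $(u,v)$ adds the relation $\hat u=\hat v$, and makes $u$ and $v$ the same tail. Attaching $(u,u)$ is connected sum with the unknotted torus. If $u$ and $v$ are tails of the two parts of a split union $S\sqcup S'$, then attaching $(u,v)$ gives $S\#S'$.
\item[(H3)] Handles may be attached in any order. Hence, in a handle $(u,wv)$, we may replace $w$ by any element equal to it modulo the relations added by the \emph{other} handles.
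\end{enumerate}

We write $J\sqcup O_t$ for the split union of $J$ with a trivial link of $t$ spheres, each having one minimum. The tails of these minima are $z_1,\dots,z_t$. Thus $\pi(J\sqcup O_t)=\pi J*Z$, where $Z$ is free on $\hat z_1,\dots,\hat z_t$.

\begin{exmp}\label{ex:RM}
Fix $\nu\ge1$. The torus knot $k=T(2,2\nu+1)$ has group
\[\pi k=\langle x,y\mid y=(xy)^\nu x(xy)^{-\nu}\rangle.\]
For $M\geq1$, let $R_M$ be the 2-knot obtained from $O_2$ by attaching the handle $(z_1,(\hat z_1^M\hat z_2^M)^{-\nu}z_2)$. Its group is $\langle x,y\mid y=(x^My^M)^\nu x(x^My^M)^{-\nu}\rangle$.
\end{exmp}

\section{Labeling Surfaces with Cycles and Reflections}\label{sec:labels}

\subsection{Cycles}
The lower bounds in Theorem \ref{thm:main} come from the labelings by overlapping cycles introduced in \cite[Section 3]{JP}. We need them in the following form.

\begin{defn}
Let $a\ge2$. An \textbf{$a$-labeling of size $p$} of a knot or knotted surface is a transitive action of its group on a set of $1+p(a-1)$ points, in which meridians act as $a$-cycles.
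\end{defn}

Abelianization gives every knotted surface an $a$-labeling of size $1$.

\begin{lem}\label{lem:label}\leavevmode
\begin{enumerate}
\item If $S$ has an $a$-labeling of size $p$, then $\mu(S)\ge p$.
\item If $S$ and $S'$ have $a$-labelings of sizes $p$ and $p'$, then $S\#S'$ has one of size $p+p'-1$.
\item Let $k=T(2,2\nu+1)$, where $2a-1$ divides $2\nu+1$. Then $k$ has an $a$-labeling of size $2$. So does $\tau^mk$ if $a\mid m$, and so does $R_M$ if $\gcd(a,M)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Adjoining an $a$-cycle to a permutation group lowers the number of orbits by at most $a-1$, which gives (1). For (2), glue the two sets along the supports of the amalgamated meridians, matching the two cycles.

For (3), let $X=(1,\dots,a)$ and $Y=(a,\dots,2a-1)$. Then $XY=(1,\dots,2a-1)$ and $\nu\equiv a-1\pmod{2a-1}$, so $(XY)^\nu X(XY)^{-\nu}=Y$. This labels $k$. If $a\mid m$ then $X^m=1$, so it also labels $\tau^mk$. For $R_M$, use $X^{M'}$ and $Y^{M'}$, where $MM'\equiv1\pmod a$.
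\end{proof}

\subsection{Reflections}
Cornwell \cite{cornwell} detects the meridional rank of torus knots with representations in which each meridian fixes a hyperplane. We need the meridian to have order dividing $m$. We arrange this directly, using Levelt's companion matrices from the theory of hypergeometric groups \cite{BH}.

\torusthm*

\begin{proof}
The group of $T(n,n')$ is $\langle\alpha,\gamma\mid\alpha^n=\gamma^{n'}\rangle$, with meridian $\alpha^u\gamma^{-v}$, where $un'-vn=1$. Choose a root of unity $\zeta\ne1$ with $\zeta^m=1$. Let $A$ be the cyclic shift of the basis $e_1,\dots,e_n$ of $\CC^n$. Let $B$ be the companion matrix, with $Be_i=e_{i+1}$ for $i<n$, whose eigenvalues are $\epsilon\omega_1,\dots,\epsilon\omega_n$. Here the $\omega_i$ are distinct solutions of $\omega^{n'}=1$, and $\epsilon$ is chosen so that $\det(AB^{-1})=\zeta$. Then $A^n=I$ and $B^{n'}=\lambda I$, where $\lambda=\epsilon^{n'}$.

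The assignment $\alpha\mapsto\lambda^{-1}A^{n'}$, $\gamma\mapsto B^{-n}$ is therefore a representation. It sends $\alpha^u$ to $\lambda^{-u}A$, $\gamma^v$ to $\lambda^{-u}B$, and the meridian to $AB^{-1}$. The last matrix fixes a hyperplane pointwise and has determinant $\zeta\neq1$, so its $m^{\text{th}}$ power is $I$. Hence the representation descends to the twist-spun knot.

If fewer than $n$ meridians generated the group, it would fix a nonzero vector. That vector would be an eigenvector of $A$ lying in $\ker(A-B)=\mathrm{span}(e_1,\dots,e_{n-1})$. But every coordinate of an eigenvector of $A$ is nonzero. Thus $\mu\ge n$, while $\beta\le n$ by Section \ref{sec:twist}.
\end{proof}

\section{Cancelling Minima}\label{sec:cancel}

\subsection{Cancelling with 1-handles}
A band in a motion picture cannot in general be replaced by a homotopic band. The core of a 1-handle can be, and this lets us turn relations in the group into isotopies.

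\begin{lem}\label{lem:cancel}
Let $S$ be a surface link in Morse position whose minima have tails $x_1,\dots,x_c,z_1,\dots,z_t$. Let $S'$ be obtained by attaching a collection of handles which includes, for each $j\le c$, a handle $(x_j,w_jz_{l_j})$ with $w_j\in\langle\hat z_1,\dots,\hat z_t\rangle$. Then $\beta(S')\le t$.
\end{lem}

\begin{proof}
The meridians of the minima generate $\pi S$, and every component has a minimum. So the cores of all the handles can be represented by disjoint embedded arcs in the level just above the minima. Let $D_1,\dots,D_c$ be the minima with tails $x_1,\dots,x_c$. By the hypothesis on $w_j$, the cores of the $c$ distinguished handles can be chosen with interiors disjoint from $D_1\cup\dots\cup D_c$.

Thicken each core to a thin orientation-compatible band $B\subset\R^3$, and take the handle to be $B\times[t_1,t_2]$. Attaching it introduces a saddle $B$ at time $t_1$, a dual saddle at time $t_2$, and no other critical points. Choose the times so that the bands $B_1,\dots,B_c$ of the distinguished handles come first. The disks $D_j\cup B_j$ are embedded and pairwise disjoint, so the cancellation rule removes all of $D_1,\dots,D_c$.
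\end{proof}

The case $c=0$ shows that attaching handles never increases $\beta$; in particular $\beta(R_M)\le2$. The case $c=1$ gives $\beta(S\#S')\le\beta(S)+\beta(S')-1$. The next lemma already produces a failure of additivity.

\begin{lem}\label{lem:RM}
Let $J$ be a 2-knot with $\beta(J)\le2$ such that the $M^{\text{th}}$ power of a meridian is central in $\pi J$. Then $\beta(J\#R_M)\le2$.
\end{lem}

\begin{proof}
Take a Morse position of $J$ with two minima, having tails $x_1,x_2$. By (H2), $J\#R_M$ is obtained from $J\sqcup O_1$ by attaching $(x_1,(\hat x_1^M\hat z_1^M)^{-\nu}z_1)$. The elements $\hat x_1^M$ and $\hat x_2^M$ are conjugate and central in $\pi J$, hence equal. So this handle is also $(x_1,(\hat x_2^M\hat z_1^M)^{-\nu}z_1)$, and Lemma \ref{lem:cancel} removes the minimum with tail $x_1$.
\end{proof}

When there are many handles, some of them can supply the relations while the others do the cancelling.

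\begin{lem}\label{lem:absorb}
Let $J$ be a knotted surface. Let $K$ be obtained from $J\sqcup O_t$ by attaching handles $(u_i,w_iz_{l_i})$, $1\le i\le f+g$, where the $u_i$ are tails of $J$ and $w_i\in\pi J*Z$. Suppose that $\hat u_1,\dots,\hat u_f$ generate $\pi J$, that $w_1,\dots,w_f\in Z$, and that $g\ge\beta(J)$. Then $\beta(K)\le t$.
\end{lem}

\begin{proof}
Modulo the relations of the first $f$ handles, every element of $\pi J*Z$ equals an element of $Z$. Let $x_1,\dots,x_b$ be the tails of the minima in a Morse position of $J$ with $b=\beta(J)$. Since $J$ is connected, for $j\le b$ we can write $u_{f+j}=g_jx_j$ with $g_j\in\pi J$. By (H1), handle number $f+j$ is $(x_j,g_j^{-1}w_{f+j}z_{l_{f+j}})$. By (H3), we may replace $g_j^{-1}w_{f+j}$ by an element of $Z$. Now apply Lemma \ref{lem:cancel}.
\end{proof}

\stablethm*

\begin{proof}
Let $f=\mu(S)$, and choose tails $u_1,\dots,u_f$ whose meridians generate $\pi S$. Attaching the handles $(u_i,z_i)$ to $S\sqcup O_f$ gives back $S$. By (H2), attaching $g$ further copies of $(u_1,z_1)$ gives $S\#gT$. This surface has the same group and meridians as $S$, so (1) follows from Lemma \ref{lem:absorb}.

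The spun trefoil, like every spun 2-bridge knot, is obtained from $O_2$ by attaching one handle. Hence $S\#gR$ is obtained from $S\sqcup O_{f+g}$ by attaching $(u_i,z_i)$ for $i\le f$, and one handle of the form $(u_1,w_iz_i)$ for each $i>f$. Lemma \ref{lem:absorb} gives
\begin{equation}\label{eq:R}
\beta(S\#gR)\le\mu(S)+g\qquad\text{for all }g\ge\beta(S). \tag{$**$}
\end{equation}
The sequence $\mu(S\#gR)-g$ is nonincreasing, since $\mu(R)=2$. It is positive, by Lemma \ref{lem:label} with $a=2$. So it is constant from some $g_0$ on. Apply \eqref{eq:R} to $S'=S\#g_0R$. For $g\ge\beta(S')$ we obtain $\beta(S'\#gR)\le\mu(S')+g=\mu(S'\#gR)$, which proves (2).
\end{proof}

\subsection{Consecutive twist indices}
In a sum of twist-spun knots there is no 1-handle at hand, so we find the cancelling band explicitly. The one extra twist lets this band stay in a sector which misses one of the minima.

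\consecutive*

\begin{proof}
Write $\tau^mk$ as $S^1\times\kappa$ with two caps, where $\kappa$ is in bridge form. Since $k$ is nontrivial, the last ascending strand of $\kappa$ starts at an endpoint $P$ of a lower arc $\xi$. Let $\Delta\subset D^2$ be a small disk centered at $P$. We may assume that it has a complex coordinate $w$ in which $\xi\cap\Delta$ is the negative real radius.

Let $I$ be a short time interval just above $\xi$. Let $\kappa'\subset\Delta\times I$ be an arc in bridge form with closure $k'$. Replace the annulus $S^1\times\{0\}\times I$ by
\[\{(\theta,e^{i\theta}w,t):\theta\in S^1,\ (w,t)\in\kappa'\},\]
with $\theta$ oriented so that this rotation raises the framing by one. Sliding $\Delta\times I$ up the last strand of $\kappa$ places an $(m+1)$-twisted copy of $\kappa'$ above the $m$-twisted copy of $\kappa$. So the new surface is $\tau^mk\#\tau^{m+1}k'$. It has $\beta(k)+\beta(k')-1$ minima, and we will cancel the one that comes from the flat annulus $A=S^1\times\xi$.

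For an arc $\eta\subset\Delta$, let $\tilde\eta=\{(\theta,e^{i\theta}w):\theta\in S^1,\ w\in\eta\}$ be the annulus it sweeps out. Let $\zeta_1,\zeta_2,\dots$ be the lower arcs of $\kappa'$; they avoid $0$. Let $\delta$ be the upper arc of $\kappa'$ which starts at $0$, and take it to be straight near $0$. It ends at an endpoint of some $\zeta_j$, and its interior avoids $0$ and the endpoints of all the $\zeta_j$. Put
\[Q_\alpha=\{(\theta,w)\in S^1\times\Delta: w\ne0,\ |\arg w|\le\alpha\},\]
\[E_j=\tilde\zeta_j\cap Q_{\pi/2},\qquad B=\overline{\tilde\delta\cap Q_{\pi/4}}.\]
The circle swept out by a point $w\neq0$ meets $Q_\alpha$ in a single arc. Hence $E_j$ and $B$ are rectangles, running from one boundary circle of their annuli to the other. We split the flat annuli as follows.
\begin{itemize}
\item $\tilde\zeta_j$ is the minimum $E_j$, followed by the band $C_j=\overline{\tilde\zeta_j\setminus E_j}$.
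\item $\tilde\delta$ is the band $B$, followed by a maximum.
\item $A$ is a minimum $D$, followed by a thin band $C$ which avoids the end of $B$ on the circle $S^1\times\{0\}\subset\partial A$.
\end{itemize}

Inside $S^1\times\Delta$, the annulus $A$ is the set where $w$ is real and nonpositive. So each $E_j$ is disjoint from $A$, and can be lowered to the level of $D$. The band $B$ is disjoint from $C$ by our choice. It is disjoint from every $C_j$, because $|\arg w|\ge\pi/2$ on $C_j$. Its ends lie on $\partial D$ and on some $\partial E_j$, and it meets the boundaries of the minima nowhere else. So $B$ can be lowered past the bands $C_j$ and $C$, to lie directly above the minima. Finally, $B$ meets $A$, and hence $D$, only in one of its ends. The cancellation rule removes $D$.
\end{proof}

\section{Bridge Number Under Connected Sum}\label{sec:sums}

\mainthm*

Throughout this section we fix distinct odd primes $a_0,a_1,\dots,a_n$ and a torus knot $k=T(2,2\nu+1)$ such that every $2a_i-1$ divides $2\nu+1$. The 2-knots $R_M$ of Example \ref{ex:RM} are formed with this $\nu$.

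\subsection{Collapsing the summands row by row}
The idea of regrouping the summands is taken from \cite{kanenobu,JP}.

\begin{proof}[Proof of the first assertion and of case (a)]
If $q=1$, take unknots. Otherwise, fill an array with $q-1$ rows, one column at a time from top to bottom, with $p_1-1$ entries of color $1$, then $p_2-1$ entries of color $2$, and so on. By \eqref{eq:range}, the first column is full and no color appears twice in a row.

We will assign to each entry a 2-knot with $\beta\le2$. An entry of color $i$ will have an $a_i$-labeling of size $2$. An entry in the first column will also have an $a_0$-labeling of size $2$. Let $L_i$ be the connected sum of the entries of color $i$, and let $L=L_1\#\cdots\#L_n$. By Lemma \ref{lem:label} and subadditivity,
\[\beta(L_i)=\mu(L_i)=p_i\qquad\text{and}\qquad\mu(L)\ge q.\]

For the first assertion, assign to an entry of color $i$ the 2-knot $\tau^{a_0a_i}k$ if it is in the first column, and $\tau^{a_i}k$ otherwise. By Lemma \ref{lem:coprime} the sum of each row has $\mu\le2$, so $\mu(L)=q$. Put $K_1=L_1\#gT$ with $g=\beta(L)$, and $K_i=L_i$ for $i\ge2$. Trivial handles do not change $\mu$ or increase $\beta$, so $\beta(K_1)=\mu(K_1)=p_1$. Theorem \ref{thm:stable}(1) gives $\beta(L\#gT)=q$.

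In case (a), each row has one, two or three entries. If their colors are $i,j,l$ in order, choose $m>0$ with
\[m\equiv0\pmod{a_0a_i},\qquad m\equiv-1\pmod{a_j},\qquad m\equiv1\pmod{a_l},\]
and assign to them $\tau^mk$, $\tau^{m+1}k$ and $R_M$, where $M=m(m+1)$. For a shorter row, omit the conditions and 2-knots belonging to the missing entries. Since $M\equiv2\pmod{a_l}$, Lemma \ref{lem:label}(3) provides the required labelings. By Theorem \ref{thm:consecutive}, $\beta(\tau^mk\#\tau^{m+1}k)\le2$, and the $M^{\text{th}}$ power of a meridian is central in the group of this sum. So by Lemma \ref{lem:RM} the sum of each row has $\beta\le2$. Hence $\beta(L)\le q$, and we take $K_i=L_i$.
\end{proof}

\subsection{Extensions of 2-knots}
For case (b) we will use Lemma \ref{lem:absorb}. We therefore need 2-knots of large meridional rank which are built from few twist-spun knots and many handles. We obtain them from a standard surgery construction (compare \cite{levine}).

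\begin{con}\label{con:ext}
Let $J$ be a 2-knot, placed in a ball in $Y=S^4\#t(S^1\times S^3)$. Then $\pi_1(Y\setminus J)=\pi J*F$, where $F$ is free on \textit{letters} $s_1,\dots,s_t$. Given $W_1,\dots,W_t$ in the normal closure of $\pi J$, choose disjoint framed circles $\gamma_j\subset Y\setminus J$ representing $s_j^{-1}W_j$. In $Y$ these are homotopic, hence isotopic, to the circles $S^1\times\{\mathrm{pt}\}$. So surgery on them yields $S^4$, whatever the framings. We call the image $K$ of $J$ an \textbf{extension} of $J$. Its group is
\[\pi K=\langle\pi J,s_1,\dots,s_t\mid s_1=W_1,\dots,s_t=W_t\rangle.\]
A connected sum of extensions of $J$ and $J'$ is an extension of $J\#J'$, with the letters and relations of both.
\end{con}

\begin{lem}\label{lem:exchange}
Let $K$ be an extension of $J$ as above. Let $u_1,\dots,u_e$ be tails of $J$, not necessarily distinct, and let $h_1,\dots,h_e\in F$. Let $H\le\pi J*F$ be generated by the elements $h_l\hat u_lh_l^{-1}$. Suppose that for each $j$ there is $f_j\in\langle s_{j+1},\dots,s_t\rangle$ such that $f_jW_jf_j^{-1}$ lies in $H$ modulo the relations $s_i=W_i$, $i<j$. Then $\beta(K)\le e$, provided that either
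\begin{enumerate}[(i)]
\item the $u_l$ include the tails of the minima in some Morse position of $J$, or
\item $\pi J$ is generated by at most $e-\beta(J)$ of the $\hat u_l$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $K$ is obtained from $J\sqcup O_e\subset S^4$ by attaching handles $(u_l,w_lz_l)$, $1\le l\le e$, with all $w_l\in Z$. Then (i) follows from Lemma \ref{lem:cancel}, and (ii) from Lemma \ref{lem:absorb}.

In $Y$, add a small trivial link $O_e$ near the base point, and attach the handles $(h_lu_l,z_l)$. Choose them disjoint from the $\gamma_j$ and from the interiors of 3-balls bounded by $O_e$. The resulting surface $J'$ is $J$ with $e$ fingers, so it is isotopic to $J$ in the complement of the $\gamma_j$. In $\pi_1(Y\setminus J')=\pi J*F$ we have $\hat z_l=h_l\hat u_lh_l^{-1}$. Thus there are words $V_j\in Z$ with $W_j=f_j^{-1}V_jf_j$ modulo the relations $s_i=W_i$, $i<j$.

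Let $\gamma_j'$ be a circle disjoint from the handles which represents
\[s_j^{-1}f_j^{-1}V_jf_j\in\pi_1(Y\setminus(J\sqcup O_e))=\pi J*Z*F.\]
After surgery on $\gamma_1,\dots,\gamma_{j-1}$, the circles $\gamma_j$ and $\gamma_j'$ are homotopic in the complement of $J'$. Hence they are isotopic there, and by general position the isotopy avoids the remaining surgery circles. So for $j=t,t-1,\dots,1$ in turn we may replace $\gamma_j$ by $\gamma_j'$, with the transported framing, without changing $K$.

Now perform the surgeries on the pair $(Y,J\sqcup O_e)$ first, and attach the handles afterwards. The circle $\gamma'_t$ represents $s_t^{-1}V_t$. It can therefore be isotoped, in the complement of $J\sqcup O_e$, to meet the sphere $\{\mathrm{pt}\}\times S^3$ of the last summand transversely in one point. Surgery on it cancels that summand and leaves $J\sqcup O_e$ unchanged. On the fundamental group, the cancellation substitutes $V_t\in Z$ for $s_t$. After this, $\gamma'_{t-1}$ represents $s_{t-1}^{-1}$ times an element of $Z$, and we can continue. At the end we have $(S^4,J\sqcup O_e)$, and each $h_l$ has become an element $w_l^{-1}\in Z$. By (H1) the handles are $(u_l,w_lz_l)$.
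\end{proof}

Next we show that an extension can multiply the meridional rank. In a connected sum, $x$ will denote the amalgamated meridian.

\begin{lem}\label{lem:multiply}
Let $a$ be one of the primes $a_1,\dots,a_n$. Let $J$ be the sum of $e_0\ge0$ copies of $\tau^ak$, and let $\Gamma_0=\pi J$. For $1\le i<r$, let $\Gamma_i\le\Gamma_0$ be generated by $x$ and the groups of some $e_i$ of the summands. There are elements $W_i\in\langle\Gamma_0,s_i\Gamma_is_i^{-1}\rangle$, $1\le i<r$, for which the extension $K$ of $J$ has the following properties.
\begin{enumerate}
\item $K$ has an $a$-labeling of size $\sum_{i=0}^{r-1}(e_i+1)$.
\item $\pi K$ maps onto the group of the sum of $r-1$ copies of $k$, preserving meridians.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_i=\langle\Gamma_0,s_i\Gamma_is_i^{-1}\rangle$, and let $\psi_i:P_i\to\langle x,s_ixs_i^{-1}\rangle\le\langle x\rangle*\langle s_i\rangle$ be the surjection induced by abelianizing $\Gamma_0$. The substitution $y=sxs^{-1}$ identifies $\langle x,s\mid s=(xsxs^{-1})^\nu\rangle$ with $\pi k$. So (2) holds whenever
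\[\psi_i(W_i)=(xs_ixs_i^{-1})^\nu\quad\text{for all }i.\]
If $e_0=0$, define $W_i$ by this formula. Then (1) follows from (2) and Lemma \ref{lem:label}.

Suppose $e_0\ge1$. The proof of Lemma \ref{lem:label} gives an $a$-labeling of $J$ of size $e_0+1$, on a set $\Omega_0$. In it, $\Gamma_i$ is transitive on a subset $\Omega_i$ of $1+(e_i+1)(a-1)$ points and fixes the other points. Fix $\omega\in\Omega_0$, and take disjoint new sets $E_i$ with $|E_i|=(e_i+1)(a-1)$. Choose a permutation $\theta_i$ of $\Omega_0\sqcup E_i$ which carries $\Omega_i$ onto $E_i\cup\{\omega\}$. Since $|E_i|\ge2$, we can take it to be even. Setting $s_i\mapsto\theta_i$ extends the labeling to $\Gamma_0*\langle s_i\rangle$. Let $\phi_i:P_i\to\mathrm{Alt}(\Omega_0\sqcup E_i)$ be the restriction.

The image of $\phi_i$ is transitive and generated by $a$-cycles. A cycle of prime length cannot move a block of size greater than one to another block, so the image is primitive. It contains two elements whose supports meet exactly in $\omega$, and their commutator is a 3-cycle. By Jordan's theorem, a primitive group containing a 3-cycle contains the alternating group. So $\phi_i$ is onto.

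Therefore $\phi_i(\ker\psi_i)$ is normal in the simple group $\mathrm{Alt}(\Omega_0\sqcup E_i)$. It is nontrivial because the image of $\Gamma_0$ is nonabelian, so it is the whole group. We can thus choose $W_i\in P_i$ with $\psi_i(W_i)$ as above and with $\phi_i(W_i)=\theta_i$. Then $\pi K$ acts transitively on $\Omega_0\sqcup E_1\sqcup\dots\sqcup E_{r-1}$, which proves (1).
\end{proof}

\subsection{Arbitrarily many summands}
We now arrange $n$ families of extensions along the $n$ directions of a cube. Each twist-spun summand will be used up to $r$ times, so there will be enough handles to cancel all the minima of these summands.

\begin{prop}\label{prop:cube}
Let $n\ge2$, $r=2n$ and $t_j=(r-1)r^{n-j}$. Let $N_1,\dots,N_n$ be integers with $0\le N_j\le N_1$. There are 2-knots $L_1,\dots,L_n$ such that:
\begin{enumerate}
\item $L_j$ has an $a_j$-labeling of size $1+N_j+t_j$, and $\beta(L_j)\le1+N_j+t_j$;
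\item $L=L_1\#\cdots\#L_n$ has an $a_1$-labeling of size $N_1+r^n$, and $\beta(L)\le N_1+r^n$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{The construction.} For an integer $c\ge0$, let $c_j$ be the coefficient of $r^{j-1}$ in its base $r$ expansion. For $1\le j\le n+1$, a \textit{string of level $j$} is a sequence $\sigma=(\sigma_j,\dots,\sigma_n)$ of digits from $\{0,\dots,r-1\}$. The only string of level $n+1$ is empty. Write $c\in\sigma$ if $(c_j,\dots,c_n)=\sigma$. If $\rho$ has level $j+1$ and $i$ is a digit, then $i\rho$ denotes the concatenated string of level $j$.

For each $j$ and each $0\le c<N_j$ with $c_j=0$, take a copy of $\tau^{a_j}k$, with group generated by meridians $x$ and $y_{j,c}$. Let $J_j$ be the sum of these copies, and let $J=J_1\#\cdots\#J_n$. For the other values of $c<N_j$, define $y_{j,c}=y_{j,c'}$, where $c'=c-c_jr^{j-1}$. For a string $\sigma$ of level $j\le n$, put
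\[\Gamma_\sigma=\langle x,\ y_{j,c}: c\in\sigma,\ c<N_j\rangle,\qquad e_\sigma=\#\{c\in\sigma: c<N_j\}.\]
Then $\Gamma_\sigma$ is the group of a sum of $e_\sigma$ distinct summands of $J_j$. Also $\Gamma_{i\rho}\le\Gamma_{0\rho}$, and the $e_\sigma$ of level $j$ add up to $N_j$.

For each of the $r^{n-j}$ strings $\rho$ of level $j+1$, apply Lemma \ref{lem:multiply} with $\Gamma_i=\Gamma_{i\rho}$. Call the resulting letters and words $s_{i\rho}$ and $W_{i\rho}$, for $1\le i<r$. Let $L_j$ be the sum of these $r^{n-j}$ extensions. It is an extension of $J_j$ with $t_j$ letters. Consequently $L$ is an extension of $J$ with $\sum t_j=r^n-1$ letters.

\textit{The labelings.} By Lemmas \ref{lem:multiply}(1) and \ref{lem:label}(2), $L_j$ has an $a_j$-labeling of size
\[1+\sum_\rho\Big(\sum_{i=0}^{r-1}(e_{i\rho}+1)-1\Big)=1+N_j+t_j.\]
By Lemma \ref{lem:multiply}(2), it also has an $a_1$-labeling of size $1+t_j$. Use the first labeling for $j=1$ and the second for $j\ge2$. This gives $L$ an $a_1$-labeling of size $1+N_1+\sum t_j=N_1+r^n$.

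\textit{The bridge number of $L_j$.} We apply Lemma \ref{lem:exchange}(i). Use the tails of the minima in a minimal Morse position of $J_j$, each with $h=1$. There are at most $1+\sum_\rho e_{0\rho}$ of them. For each letter $s_\sigma$ of $L_j$, use also $e_\sigma+1$ tails whose meridians generate $\Gamma_\sigma$, each with $h=s_\sigma$. Then $H$ contains every $W_\sigma$ of level $j$, and we have used at most $1+N_j+t_j$ tails.

\textit{The bridge number of $L$.} By Lemma \ref{lem:coprime}, for each $c<N_1$ there is a meridian $g_c\in\pi J$ with
\[\langle x,g_c\rangle=\langle x,\ y_{j,c}:\ 1\le j\le n,\ c<N_j\rangle.\]
For a string $\sigma$ of any level, put $\Lambda_\sigma=\langle x,\ g_c:c\in\sigma,\ c<N_1\rangle$. Then $\Gamma_\sigma\le\Lambda_\sigma$, and $\Lambda_\rho$ is generated by the groups $\Lambda_{i\rho}$. Set $s_{0\rho}=1$, and define $h_\sigma\in F$ by $h_\emptyset=1$ and $h_{i\rho}=h_\rho s_{i\rho}$.

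We apply Lemma \ref{lem:exchange}(ii). For each string $\sigma$ of level $1$, use a tail with meridian $x$, and a tail with meridian $g_c$ for each $c\in\sigma$ with $c<N_1$, all with $h=h_\sigma$. This makes $e=r^n+N_1$ tails. The group $H$ is generated by the subgroups $h_\sigma\Lambda_\sigma h_\sigma^{-1}$ with $\sigma$ of level $1$.

We claim that, modulo the relations of the letters of level less than $j$, the group $H$ contains $h_\sigma\Lambda_\sigma h_\sigma^{-1}$ for every $\sigma$ of level $j$. This is true for $j=1$. Assume it for $j$, and let $\rho$ have level $j+1$. Modulo the same relations, $H$ then contains $h_\rho\Gamma_{0\rho}h_\rho^{-1}$ and $h_\rho s_{i\rho}\Gamma_{i\rho}s_{i\rho}^{-1}h_\rho^{-1}$, and so
\begin{equation}\label{eq:W}
h_\rho W_{i\rho}h_\rho^{-1}\in H\qquad(1\le i<r). \tag{$\dagger$}
\end{equation}
Once the relations of level $j$ are imposed too, $H$ contains $h_\rho s_{i\rho}h_\rho^{-1}$. Hence it contains $h_\rho\Lambda_{i\rho}h_\rho^{-1}$ for every digit $i$, and so it contains $h_\rho\Lambda_\rho h_\rho^{-1}$. This proves the claim.

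Order the letters by increasing level. The word $h_\rho$ involves only letters of higher level than $s_{i\rho}$, so \eqref{eq:W} is the main hypothesis of Lemma \ref{lem:exchange}. It remains to check (ii). Let $b$ be the number of twist-spun summands of $J$. In any $r^j$ consecutive integers, exactly $r^{j-1}$ have $c_j=0$. Since $r=2n\ge4$,
\[b\le\sum_{j=1}^n\Big(\frac{N_1}{r}+r^{j-1}\Big)\le\frac{N_1}{2}+\frac{r^n-1}{3},\qquad\text{so}\qquad 2b+2\le N_1+r^n=e.\]
Now $\beta(J)\le b+1$, and $\pi J$ is generated by $x$ and at most $b$ of the $g_c$, one for each summand. Thus (ii) holds, and $\beta(L)\le e$.
\end{proof}

\begin{proof}[Proof of case (b)]
Assume $p_1\ge\dots\ge p_n$. Put $C=(2n)^n$ and $d=\sum(p_j-1)-(q-1)$. If $d=0$ then case (a) applies, so assume $d>0$. Let $n'$ be the number of $j$ with $p_j\ge C$. By hypothesis,
\[0<d=\sum_{j=2}^n(p_j-1)-(q-p_1)\le\sum_{j=2}^{n}(p_j-C)\le\sum_{j=2}^{n'}(p_j-C).\]
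So $n'\ge2$, and we can choose integers $0\le N_j\le p_j-C$ with $N_2+\dots+N_{n'}=d$. Put $N_1=p_1-C$, and apply Proposition \ref{prop:cube} with $n'$ in place of $n$. This gives $L_1,\dots,L_{n'}$, and the numbers $\ell_j=1+N_j+t_j$ satisfy $\ell_j\le N_j+C\le p_j$. For $j>n'$, let $L_j$ be the unknot and $\ell_j=1$. Define
\[K_j=L_j\#(p_j-\ell_j)R_1.\]
The 2-knot $R_1$ has $\beta\le2$, and has an $a_j$-labeling of size $2$ for every $j$. Hence $\beta(K_j)=\mu(K_j)=p_j$. In the same way, using $a_1$-labelings, both invariants of $K_1\#\cdots\#K_n$ equal
\[1+N_1+\sum_{j=1}^{n'}t_j+\sum_{j=1}^n(p_j-\ell_j)=1+\sum_{j=1}^n(p_j-1)-\sum_{j=2}^{n'}N_j=q.\qedhere\]
\end{proof}

The smallest case of \eqref{eq:range} which we have not realized by spheres is the following.

\begin{quest}\label{q:four}
Are there four 2-knots with $\beta=\mu=2$ whose connected sum has bridge number $2$?
\end{quest}

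By Lemma \ref{lem:coprime}, a negative answer would disprove the MRC for 2-knots. By Theorem \ref{thm:stable}(1), such an answer cannot come from any lower bound for $\beta$ which is unchanged by adding trivial handles.

\end{document}
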